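# Prescribing the metric initial datum of a Kähler-Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which compact geodesic spaces $Y$ are the Gromov-Hausdorff limit at time zero of a smooth Kähler-Ricci flow on a given compact Kähler manifold $X$ of dimension at least 2, assuming that small Lipschitz spheres in $Y$ bound small Lipschitz balls. The only obstruction is topological: some map $X\to Y$ must be surjective on fundamental groups. In particular every closed Riemannian manifold, finite polyhedron or compact Alexandrov space, of any finite dimension, is the initial datum of a Kähler-Ricci flow on a ruled surface. The simply connected ones are initial data on every such $X$, in every Kähler class.

**Contents.** 1. Introduction. 2. Preliminaries. 3. A priori estimates along the flow. 4. The metric structure near an arc. 5. Gromov-Hausdorff convergence of the flow.

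## 1. Introduction

### 1.1. Overview

Let $(M,g_t)$ be a smooth Ricci flow on a closed manifold, defined for small $t>0$. A compact metric space $(Y,d_Y)$ is its *initial datum* if $(M,d_{g_t})$ tends to $Y$ in the Gromov-Hausdorff sense as $t\to0$. Such flows have been built from Alexandrov surfaces with curvature bounded below [Sim12, Rich18] and from non-collapsed three-dimensional Ricci limit spaces [Sim12, ST21].

Deruelle, Guedj, Guenancia and Zeriahi [DGGZ25] raised the problem of characterizing all initial data, and took up its Kähler version. They start from a positive closed current $T$ on a compact Kähler manifold $(X,\omega_X)$ such that $T^n=e^{\psi_+-\psi_-}\omega_X^n$, with $\psi_\pm$ quasi-plurisubharmonic. In dimension one they reach the oriented surfaces with bounded integral curvature and no cusp (see also [FR26]). In higher dimension, for a twisted flow, they treat the case where $\psi_\pm$ have isolated singularities.

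Since then, Chen, Hallgren and Lavoyer [CHL26] have constructed Kähler-Ricci flows out of conical singularities. Guo, Song and Sturm [GSS26] have attached a distance to currents with $L^p$ density and Ricci curvature bounded below, and have shown that it bounds the distances of the flow from above as $t\to 0$.

These results give sufficient conditions. The conditions involve curvature, and they force $Y$ to have the same dimension as the flow. We study the problem without such assumptions.

**Question 1.** *Which compact metric spaces are initial data of smooth Kähler-Ricci flows*
$$\frac{\partial\omega_t}{\partial t}=-\mathrm{Ric}(\omega_t)\tag{1.1}$$
*on compact Kähler manifolds?*

**Question 2.** *Which of them are initial data of a flow on a given manifold $X$?*

An initial datum is necessarily a geodesic space. We answer both questions for geodesic spaces with a standard local extension property.

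### 1.2. Main results

The following property is called Lipschitz $m$-connectedness in the small [LS05].

**Definition 1.1.** A compact geodesic space $Y$ satisfies $(\mathrm{LC}_m)$ if there are $\Lambda,\ell_0>0$ such that, for $1\le j\le m$ and $0<\ell\le\ell_0$, every $\ell$-Lipschitz map $S^j\to Y$ has a $\Lambda\ell$-Lipschitz extension to the ball $B^{j+1}$.

It holds for all $m$ if every ball of small radius $\varepsilon$ can be contracted in $Y$ by a homotopy that is $C$-Lipschitz in space and $C\varepsilon$-Lipschitz in time. This covers:

- compact Riemannian and Finsler manifolds;
- finite piecewise Euclidean polyhedra and compact $\mathrm{CAT}(\kappa)$ spaces;
- compact finite-dimensional Alexandrov spaces [FMY23, Theorem 3.1];
- compact convex subsets of Banach spaces, such as the Hilbert cube.

All spaces and manifolds in this article are connected.

**Theorem A.** *Let $X$ be a compact Kähler manifold of dimension $n\ge2$, and let $Y$ be a compact geodesic space satisfying $(\mathrm{LC}_{2n-1})$. The following are equivalent:*

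*(i) $Y$ is the initial datum of a smooth Kähler-Ricci flow on $X$;*

*(ii) $Y$ is a Gromov-Hausdorff limit of Riemannian metrics on $X$;*

*(iii) there is a continuous map $X\to Y$ that is surjective on fundamental groups.*

The relation between (ii) and (iii) goes back to Ferry and Okun [FO95]. The new assertion is that the approximating metrics can be the time slices of one Ricci flow, and that this flow can be Kähler for the given complex structure. The assumption $n\geq 2$ is needed, since length metrics on $S^2$ cannot converge to a $3$-ball [BBI01, §7.5].

Theorem A follows from a more precise statement, in which the Kähler class is prescribed and the distance functions converge uniformly. We write $T_{\max}$ for the maximal existence time in the class $\{\omega_X\}$.

**Theorem B.** *Let $(X,\omega_X)$ be a compact Kähler manifold of dimension $n\ge2$, and let $Y$ be a compact geodesic space satisfying $(\mathrm{LC}_1)$. Assume that some map $p:(X,d_{\omega_X})\to Y$ with Lipschitz constant less than $1$ is surjective on fundamental groups.*

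*Then there are a positive current $T=\omega_X+dd^c\varphi$, with $\varphi$ continuous, and a continuous surjection $q:X\to Y$, such that the Kähler-Ricci flow $(\omega_t)$ starting from $T$ satisfies*
$$\lim_{t\to0}\ \sup_{x,x'\in X}\big|d_{\omega_t}(x,x')-d_Y(q(x),q(x'))\big|=0 .$$
*This flow can be chosen arbitrarily close, in $C^\infty_{\rm loc}(X\times(0,T_{\max}))$, to the flow starting from $\omega_X$.*

**Corollary C.** *Let $Y$ be a compact geodesic space satisfying $(\mathrm{LC}_1)$.*

*(i) $Y$ is the initial datum of a Kähler-Ricci flow on $\Sigma\times\mathbb P^1$, for every compact Riemann surface $\Sigma$ of sufficiently large genus.*

*(ii) If $Y$ is simply connected, it is the initial datum of a Kähler-Ricci flow on every compact Kähler manifold of dimension at least $2$, with any prescribed initial Kähler class. These flows approximate every flow with smooth initial metric in that class.*

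For example, smooth flows on $\mathbb P^2$ come out of a point, a segment, the round sphere $S^{100}$ and the Hilbert cube. Their total volume stays bounded away from zero as $t\to0$.

Part (ii) also shows that the initial metric space leaves the flow essentially undetermined. Topping and Yin [TY21, Theorem 1.5] had found a non-static flow coming out of the Euclidean plane. For uniqueness under curvature assumptions see [Rich18, FLS26].

For convergence along a sequence of times, no regularity of $Y$ is required. Let $\mathcal S$ be the Gromov-Hausdorff closure of the set of simply connected finite piecewise Euclidean polyhedra.

**Corollary D.** *Let $X$ be a simply connected compact Kähler manifold of dimension at least $2$. Every Gromov-Hausdorff cluster point at $t=0$ of a Kähler-Ricci flow on $X$ belongs to $\mathcal S$. For every initial Kähler class there is a single flow whose set of cluster points is all of $\mathcal S$.*

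In Theorem B, on the other hand, $(\mathrm{LC}_1)$ cannot be replaced by local contractibility. The conclusion fails when $X$ is simply connected and $Y$ is the sub-Riemannian $3$-sphere (Proposition 5.2). We do not know whether this space is an initial datum in the weaker Gromov-Hausdorff sense. We also claim no curvature bound for our flows as $t\to 0$, and we do not claim that our currents belong to the class studied in [DGGZ25].

### 1.3. Outline of the paper

Section 2 collects the background material.

Section 3 studies perturbations $\omega_k=\omega+dd^cu_k$ of a Kähler form whose potentials tend to zero in $L^1$, though not necessarily uniformly. We attach a size $L$ to such a sequence. The main estimate, Proposition 3.3, says that along the flow of $\omega_k$ distances exceed those of $\omega$ by at most $10\sqrt n\,L+o(1)$ for small times. The constant does not depend on $\omega$, and this allows us to iterate. The use of spherical means is related to the diameter bounds of [Li21, GGZ25]. The lower bound on distances uses the gradient estimate for the heat equation, in the spirit of [MT10].

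Section 4 constructs two perturbations near a real arc. The first changes its length at will. Shortcuts along curves appear in [FO95, Top21, LNN23, DGGZ25]. The second places a nearby arc at a definite distance from everything outside a thin tube. It is inspired by the construction of complete pluripolar curves [Edl04] and requires $n\geq2$. Together they reproduce a given path of $Y$ inside $X$ with almost the right length (Proposition 4.3).

In Section 5 a combinatorial procedure, similar to the folding of graphs [Sta83], halves the Gromov-Hausdorff error using a bounded number of such steps. Iterating it proves the main results.

## 2. Preliminaries

Throughout, $X$ is a compact Kähler manifold of dimension $n\ge2$ and $Y$ is a compact geodesic space. We set $dd^c=i\partial\bar\partial$ and $|\xi|^2_\omega=\omega(\xi,J\xi)$. For a real function $f$ we put
$$\Theta(f)=2i\,\partial f\wedge\bar\partial f,\qquad\text{so that}\qquad\Theta(f)(\xi,J\xi)=df(\xi)^2+df(J\xi)^2 .$$
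Thus $\omega\ge\Theta(f)$ implies $|df|_\omega\le1$. For maps $p,p':X\to Y$ we write
$$d_p(x,x')=d_Y(p(x),p(x')),\qquad \mathrm{dist}(p,p')=\sup_{x\in X}d_Y(p(x),p'(x)).$$

### 2.1. Complex Monge-Ampère flows

For a Kähler form $\omega$, let $T_{\max}=\sup\{t>0:\ \{\omega-t\,\mathrm{Ric}(\omega)\}\text{ is a Kähler class}\}$.

**Theorem 2.1** ([TZ06, SoT17, GZ17]). *Let $u$ be a continuous $\omega$-psh function. There is a unique $\varphi\in C^0(X\times[0,T_{\max}))$, smooth for $t>0$, such that $\varphi_0=u$ and*
$$\omega_t:=\omega-t\,\mathrm{Ric}(\omega)+dd^c\varphi_t>0,\qquad \omega_t^n=e^{\dot\varphi_t}\omega^n\qquad(t>0).$$
*It is smooth up to $t=0$ if $\omega+dd^cu$ is a Kähler form. On compact subsets of $X\times(0,T_{\max})$, all derivatives of $\varphi$ and the function $\mathrm{tr}_{\omega_t}\omega$ are bounded in terms of $\omega$ and $\|u\|_\infty$.*

The forms $\omega_t$ solve (1.1) and depend only on the current $\omega+dd^cu$. By the maximum principle $\varphi$ is nondecreasing in $u$. Hence uniform convergence of initial potentials implies smooth convergence of the flows for $t>0$. We write $\omega(t)$ for the flow starting from a Kähler form $\omega$.

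Set $\Box=\partial_t-\mathrm{tr}_{\omega_t}dd^c$. We use the following standard computations [SW13], where $B$ depends only on the curvature of $\omega$:
$$\Box\log\mathrm{tr}_{\omega_t}\omega\le B\,\mathrm{tr}_{\omega_t}\omega,\qquad \Box\log\mathrm{tr}_{\omega}\omega_t\le B\,\mathrm{tr}_{\omega_t}\omega,\qquad \Box(t\dot\varphi_t-\varphi_t-nt)=-\mathrm{tr}_{\omega_t}\omega. \tag{2.1}$$
By Bochner's formula, $\Box h=0$ implies $\Box|dh|^2_{\omega_t}\le0$. So the heat equation does not increase Lipschitz constants.

### 2.2. Lipschitz connectedness

**Lemma 2.2.** *Assume that $Y$ satisfies $(\mathrm{LC}_1)$.*

*(i) Loops of sufficiently small diameter are null-homotopic. In particular, uniformly close loops are homotopic, and $\pi_1(Y)$ is generated by finitely many Lipschitz loops.*

*(ii) Two Lipschitz paths that are homotopic with fixed ends are joined by a Lipschitz homotopy with fixed ends.*

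*(iii) Assume $(\mathrm{LC}_{2n-1})$ and let $\varepsilon$ be small. Let $f:X\to Y$ be any map with $d_f(x,x')\le\varepsilon$ for all sufficiently close $x,x'$. Then there is a Lipschitz map $p:X\to Y$ with $\mathrm{dist}(p,f)\le C(n,Y)\varepsilon$.*

*Proof.* (i) Tile the open disc by the inscribed triangles obtained from repeated bisection of the circle. Send their sides to geodesics between the corresponding points of the loop, and fill each triangle by $(\mathrm{LC}_1)$. The diameters of the images tend to zero, so the map extends continuously to the closed disc. The other assertions follow by subdivision and compactness.

(ii) Subdivide a continuous homotopy into small squares. Keep it on the vertices and on the outer boundary, send the other edges to geodesics, and fill the squares by $(\mathrm{LC}_1)$.

(iii) Take a fine smooth triangulation of $X$ and put $p=f$ on the vertices. Send edges to geodesics and extend over the successive skeleta, identifying each simplex with a standard one. On the standard simplices all Lipschitz constants are at most $C\varepsilon$. ∎

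### 2.3. Arcs

**Lemma 2.3.** *(i) Let $\alpha:I\to X$ be a real-analytic embedding of a compact interval. Near $\alpha(I)$ there are holomorphic coordinates $(w,z)\in\mathbb C\times\mathbb C^{n-1}$ in which $\alpha(\sigma)=(\sigma,0)$.*

*(ii) Let $\omega$ be a Kähler form, $\Gamma$ a finite union of compact smooth arcs, $U$ an open neighbourhood of $\Gamma$, and $\varepsilon>0$. Then $\Gamma$ has a neighbourhood $W$ such that any $x,x'\in X\setminus U$ are joined in $X\setminus W$ by a path of length at most $d_\omega(x,x')+\varepsilon$.*

*Proof.* (i) The map $\alpha$ extends to a holomorphic embedding of a thin open rectangle, whose normal bundle is trivial. A Stein submanifold has a neighbourhood biholomorphic to a neighbourhood of the zero section of its normal bundle [Siu76, Corollary 1].

(ii) Choose a finite $\eta$-dense subset of $X\setminus U$, with $5\eta<\min\{\varepsilon,d_\omega(\Gamma,X\setminus U)\}$. By general position, any two of its points are joined by a path that avoids $\Gamma$ and is minimizing up to $\eta$. Take $W$ inside the $\eta$-neighbourhood of $\Gamma$ and disjoint from these finitely many paths. ∎

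## 3. A priori estimates along the flow

### 3.1. $C^0$ and Laplacian bounds

**Definition 3.1.** Let $\omega$ be a Kähler form and $L\ge0$. A sequence of Kähler forms $\omega_k=\omega+dd^cu_k$ is *admissible of size $L$* if there are $A\geq1$ and positive numbers $\nu_k\to0$ such that
$$-A\le u_k\le0,\qquad \int_Xe^{-u_k/\nu_k}\omega^n\le e^{A/\sqrt{\nu_k}},\qquad A^{-1}\omega\le\omega_k\le A\,e^{L^2/\nu_k}\,\omega .$$

Suppose for instance that $u_k\to0$ uniformly and that the $\omega_k$ are uniformly equivalent to $\omega$. After adding constants to the $u_k$, the sequence is admissible of size $0$, with $\nu_k=\|u_k\|_\infty+1/k$.

We now fix an admissible sequence of size $L$. Let $\varphi_{k,t}$ be the solution given by Theorem 2.1 with $u=u_k$. Constants $C$ may depend on $\omega$, $A$ and $L$, but not on $k$.

Jensen's inequality gives $u_k\to0$ in $L^1$. Applied on a coordinate ball of radius $e^{-S}$, in a fixed finite atlas, it gives
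$$\operatorname*{mean}_{B(x,e^{-S})}u_k\ \ge\ -2n\nu_kS-C\sqrt{\nu_k}.\tag{3.1}$$

**Lemma 3.2.** *There is $t_0>0$ such that, for all $k$ and $0\le t\le t_0$,*
$$u_k-Ct\le\varphi_{k,t}\le Ct,\qquad C^{-1}\omega\le\omega_k(t)\le C\exp\Big(\min\Big\{\frac{L^2}{\nu_k},\frac Ct\Big\}\Big)\,\omega .$$
*Moreover $\omega_k(t)\to\omega(t)$ in $C^\infty_{\rm loc}(X\times(0,T_{\max}))$.*

*Proof.* By the first inequality in (2.1), the maximum $y(t)$ of $\mathrm{tr}_{\omega_k(t)}\omega$ satisfies $y'\le By^2$, and $y(0)\le nA$. Hence $\omega_k(t)\ge C^{-1}\omega$ on a fixed interval $[0,t_0]$. There $\dot\varphi_{k,t}\ge-C$, so $\varphi_{k,t}\ge u_k-Ct$. Since $u_k\le0$, comparison with the flow starting from $\omega$ gives $\varphi_{k,t}\le Ct$.

The second inequality in (2.1) now reads $\Box\log\mathrm{tr}_\omega\omega_k(t)\le C$. It gives $\omega_k(t)\le Ce^{L^2/\nu_k}\omega$. The last identity in (2.1) gives $t\dot\varphi_{k,t}\le C$. Together with the lower bound on $\omega_k(t)$, this yields $\omega_k(t)\le Ce^{C/t}\omega$.

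By Theorem 2.1 the $\varphi_k$ are relatively compact in $C^\infty_{\rm loc}$ for $t>0$. Since $u_k\to0$ in $L^1$, any limit $\varphi$ satisfies $|\varphi_t|\le Ct$ for $t\le t_0$. By uniqueness it is the solution with initial value $0$. ∎

### 3.2. Upper bound on distances

**Proposition 3.3.** *For every $\delta>0$ there is $t_1>0$ such that, for $k$ large and $0\le t\le t_1$,*
$$d_{\omega_k(t)}\le d_\omega+10\sqrt n\,L+\delta\quad\text{on }X\times X.$$

*Proof.* Arguing by contradiction and passing to a subsequence, it is enough to consider times $t_k\to0$ and prove that
$$\limsup_k\ \max_{X\times X}(d_k-d_\omega)\le10\sqrt n\,L,$$
where $d_k$ is the distance of $\tilde\omega_k:=\omega_k(t_k)$. Set
$$\mu_k=\max\{\nu_k,t_k\},\qquad M_k=\min\{L^2/\nu_k,\,C/t_k\}+|\log\mu_k| ,$$
with $C$ as in Lemma 3.2. Then $M_k\to\infty$, and
$$\tilde\omega_k\le Ce^{M_k}\omega,\qquad \nu_kM_k\le L^2+o(1),\qquad \log M_k\le C|\log\mu_k|.\tag{3.2}$$

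**Step 1. Mean distance to nearby points.** We may assume that every $x\in X$ is the centre of a unit coordinate ball in our atlas. On that ball write $\tilde\omega_k=dd^c(\varrho_k+\varphi_{k,t_k})$. Here $\varrho_k$ is a potential of $\omega-t_k\mathrm{Ric}(\omega)$, uniformly bounded in $C^2$, with $\varrho_k(x)=0$.

Let $m(s)$ be the mean of $\varrho_k+\varphi_{k,t_k}$ on the sphere of radius $e^s$ about $x$. It is convex and nondecreasing. Restricting to complex lines through $x$ and averaging gives
$$m''(s)=2\operatorname*{mean}_{|v|=1}\ |e^sv|^2_{\tilde\omega_k(x+e^sv)} .$$
The spherical mean of a psh function dominates its mean on the ball. So Lemma 3.2 and (3.1) give, for $s<0$,
$$-2n\nu_k|s|-C\sqrt{\mu_k}-Ce^{2s}\ \le\ m(s)\ \le\ C\mu_k+Ce^{2s}.$$
Let $S\ge1$. The mean $\tilde\omega_k$-length of the radial segments between the radii $e^{-2S}$ and $e^{-S}$ is at most
$$\int_{-2S}^{-S}\sqrt{\frac{m''}2}\,ds\le\sqrt{\frac S2\,m'(-S)}\le\sqrt{m(-S/2)-m(-S)}\le\sqrt{2n\nu_kS}+C\mu_k^{1/4}+Ce^{-S/2}.$$

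Fix $S_0\ge1$ and sum over the values $S=2^jS_0\le M_k$. By (3.2) there are $O(|\log\mu_k|)$ of them, and the terms $\sqrt{2n\nu_kS}$ add up to at most $5\sqrt{n\nu_kM_k}$. What remains of each radius has Euclidean length at most $e^{-M_k}$, hence $\tilde\omega_k$-length at most $Ce^{-M_k/2}$. Therefore, uniformly in $x$,
$$\operatorname*{mean}_{B(x,e^{-S_0})}d_k(x,\cdot)\le5\sqrt n\,L+Ce^{-S_0/2}+o(1).\tag{3.3}$$

**Step 2. Weak compactness.** Given points $x_k,x_k'$, let $f_k$ be the function $d_k(x_k,\cdot)$ minus its mean on $X$. Almost everywhere, $|df_k(\xi)|\le|\xi|_{\tilde\omega_k}$. Since $\int\tilde\omega_k\wedge\omega^{n-1}$ is bounded, the $f_k$ are bounded in $W^{1,2}(X,\omega)$. Along a subsequence they converge to some $f$, weakly in $W^{1,2}$ and strongly in $L^2$.

By Lemma 3.2, $\tilde\omega_k\to\omega$ as currents. So for every smooth vector field $\xi$,
$$\int_X df(\xi)^2\,\omega^n\le\liminf_k\int_X|\xi|^2_{\tilde\omega_k}\,\omega^n=\int_X|\xi|_\omega^2\,\omega^n .$$
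Thus $f$ is $1$-Lipschitz for $d_\omega$.

Compare $f_k(x)$ and $f(x)$ with their means on $B(x,e^{-S_0})$, use (3.3), and let first $k$ and then $S_0$ tend to infinity. This gives $\limsup\|f_k-f\|_\infty\le5\sqrt n\,L$. Hence
$$d_k(x_k,x'_k)=f_k(x_k')-f_k(x_k)\le d_\omega(x_k,x_k')+10\sqrt n\,L+o(1).$$
The points and the subsequence we started from were arbitrary, so the result follows. ∎

### 3.3. Lower bound on distances

**Proposition 3.4.** *Let $p:X\to Y$ be continuous. Let $p_k:(X,d_{\omega_k})\to Y$ be $1$-Lipschitz maps with $\mathrm{dist}(p_k,p)\le\eta$. For every $\delta>0$ there is $t_1>0$ such that, for all $k$ and $0\le t\le t_1$,*
$$d_{\omega_k(t)}\ge d_p-2\eta-\delta .$$

*Proof.* Since $Y$ is compact, there are finitely many smooth functions $\chi_j$ on $X$ such that each function $d_p(x,\cdot)$ is within $\delta/8$ of one of them. By Lemma 3.2, $|\Box\chi_j|\le C$ on $[0,t_0]$ along all the flows $\omega_k(t)$.

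Fix $x$, and choose $\chi_j$ close to $d_p(x,\cdot)$. Solve $\Box h=0$ along $\omega_k(t)$ with $h_0=d_Y(p(x),p_k(\cdot))$. Then $h_t$ is $1$-Lipschitz for $\omega_k(t)$. The maximum principle gives $|h_t-\chi_j|\le\eta+\delta/8+Ct$. Hence
$$d_{\omega_k(t)}(x,x')\ge h_t(x')-h_t(x)\ge d_p(x,x')-2\eta-\delta/2-2Ct .\qquad∎$$

### 3.4. Short pairs

From now on all Kähler forms lie in one fixed class, and we fix a time $t_*\in(0,T_{\max})$.

**Definition 3.5.** A *short pair* $(\omega,p)$ consists of a Kähler form $\omega$ and a map $p:(X,d_\omega)\to Y$ with Lipschitz constant less than $1$. We set
$$D_{\omega,p}(t)=\max_{X\times X}\,(d_p-d_{\omega(t)}).$$
This function is continuous and nonnegative, and it vanishes at $t=0$.

A short pair $(\omega',p')$ is an *$r$-deformation* of $(\omega,p)$ if:

- $\omega'=\omega+dd^cu$ with $|u|\le r$;
- $p'$ is homotopic to $p$, and $\mathrm{dist}(p,p')\le r$;
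- $d_{\omega'(t)}\le d_{\omega(t)}+r$ and $D_{\omega',p'}(t)\le D_{\omega,p}(t)+r$ for all $t\in[0,t_*]$.

A *deformation* is an $r$-deformation for some $r$. The parameters $r$ add under composition.

**Corollary 3.6.** *Let $(\omega,p)$ and $(\omega_k,p_k)$ be short pairs, where $\omega_k=\omega+dd^cu_k$ is admissible of size $L$. Assume that $p_k$ is homotopic to $p$, that $\mathrm{dist}(p_k,p)\le\eta$, and that $|u_k|\le\eta$. Then, for every $\delta>0$ and all large $k$, $(\omega_k,p_k)$ is a $(10\sqrt n\,L+4\eta+\delta)$-deformation of $(\omega,p)$.*

*Proof.* On a small interval $[0,t_1]$, use Propositions 3.3 and 3.4, the bound $|d_{p_k}-d_p|\le2\eta$, and the continuity of $d_{\omega(t)}$ at $t=0$. On $[t_1,t_*]$, use the smooth convergence in Lemma 3.2. ∎

**Remark 3.7.** Every deformation constructed below is a finite composition of those given by Corollary 3.6, and each time $k$ may be taken as large as we like. By Lemma 3.2, we may therefore always require that the flow changes arbitrarily little in $C^\infty_{\rm loc}(X\times(0,T_{\max}))$.

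## 4. The metric structure near an arc

### 4.1. Rank one perturbations

Let $\Gamma\subset X$ be compact. Let $\varrho$ be a regularized distance to $\Gamma$ [Ste70, VI.2]. It is smooth off $\Gamma$, comparable to the distance to $\Gamma$, and satisfies $|\nabla^j\varrho|\le C_j\varrho^{1-j}$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\chi_k=\chi(-\log\varrho/\log k)$. Then $\chi_k=1$ near $\Gamma$, $\chi_k=0$ where $\varrho\ge1/k$, and
$$|\nabla^j\chi_k|\le\frac{C}{\varrho^{\,j}\log k}\qquad(j=1,2).\tag{4.1}$$

**Lemma 4.1.** *Let $\tau$ be a smooth real function, defined near $\Gamma$ and vanishing on $\Gamma$. Then, uniformly on $X$,*
$$\chi_k\tau^2\to0,\qquad dd^c(\chi_k\tau^2)=\chi_k\,dd^c(\tau^2)+O(1/\log k).$$
*If $\omega\pm\Theta(\tau)>0$ at every point of $\Gamma$, then the forms $\omega\pm dd^c(\chi_k\tau^2)$, for large $k$, are admissible of size $0$.*

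*Proof.* Use (4.1), the bound $|\tau|\le C\varrho$, and the identity $dd^c(\tau^2)=\Theta(\tau)$ at points of $\Gamma$. ∎

### 4.2. Insulating an arc

**Lemma 4.2.** *Let $\omega$ be a Kähler form and $L>0$. Let $V=\Omega\times\{|z|<\rho\}$ be relatively compact in a holomorphic chart $(w,z)\in\mathbb C\times\mathbb C^{n-1}$, where $\Omega$ is an open neighbourhood of $[0,1]$.*

*There are an admissible sequence $\omega_k=\omega+dd^cu_k$ of size $3L$, Lipschitz functions $\lambda_k:X\to[0,1]$, and smooth maps $g_k:[0,1]\to\mathbb C^{n-1}$ tending uniformly to $0$, such that:*

*(i) $u_k$ and $\lambda_k$ have compact support in $V$, and $-L^2\le u_k\le0$;*

*(ii) $\lambda_k=1$ near the arc $\{(\sigma,g_k(\sigma)):0\le\sigma\le1\}$;*

*(iii) $\omega_k\ge(1-o(1))\,\omega$ and $|d\lambda_k|_{\omega_k}\le3/L$.*

*The same holds simultaneously for finitely many disjoint sets $V$.*

*Proof.* Choose a polynomial $P$ with $|P|\le1/2$ on $[0,1]$, such that $\{|P|\le2\}$ is a compact subset of $\Omega$. One can take $P(w)=\frac12T_N(2w-1)$, where $T_N$ is a Chebyshev polynomial of large degree. Put $g_k(w)=(P(w)^k,0,\dots,0)$ and
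$$Q_k=|z|^2+\big(|z-g_k(w)|^2+4^{-k^2}\big)^{1/k},\qquad v_k=\frac1k\log Q_k .$$
The function $v_k$ is smooth and psh, because a sum of log-psh functions is log-psh.

Let $K=\{|P|\le2\}\times\{|z|\le\rho/2\}$. For large $k$ we have $4^{-k}\le Q_k\le C$ on $V$. On $V\setminus K$ we have $Q_k\ge\min\{\rho^2/4,1\}$, since $|P|>2$ forces $|z-g_k|\ge1$. On the arc in (ii), which lies in $K$, we have $Q_k\le2\cdot4^{-k}$. So, with $\varepsilon_k=C/k$,
$$-\log4\le v_k\le\varepsilon_k\ \text{ on }V,\qquad v_k\ge-\varepsilon_k\ \text{ on }V\setminus K,\qquad v_k<-1\ \text{ on the arc}.$$

We now cut off $v_k$. Fix $\zeta\in C_c^\infty(V)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$. Let $\widetilde\max$ be a regularized maximum that lies between $\max$ and $\max+\varepsilon_k$, and equals $\max$ when its arguments differ by at least $\varepsilon_k$. Set
$$\tilde v_k=\begin{cases}v_k-3\varepsilon_k&\text{on }K,\\ \widetilde\max(v_k-3\varepsilon_k,\,-6\varepsilon_k\zeta)&\text{on }V\setminus K,\\ 0&\text{on }X\setminus V.\end{cases}$$
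On $V\setminus K$ the first argument lies in $[-4\varepsilon_k,-2\varepsilon_k]$. So the middle expression equals $v_k-3\varepsilon_k$ where $\zeta=1$, and equals $0$ where $\zeta=0$. Thus $\tilde v_k$ is smooth with compact support in $V$, and for large $k$
$$-\tfrac32\le\tilde v_k\le0,\qquad dd^c\tilde v_k\ge-C\varepsilon_k\,\omega,\qquad \tilde v_k\ge v_k-3\varepsilon_k\ \text{ on }V .$$

Define $u_k=L^2(e^{\tilde v_k}-1)$ and $\lambda_k=\min\{1,-\tilde v_k\}$. Properties (i) and (ii) are clear. Property (iii) follows from $2e^{3/2}<9$ and
$$\omega_k=\omega+L^2e^{\tilde v_k}\Big(dd^c\tilde v_k+\tfrac12\Theta(\tilde v_k)\Big)\ge(1-o(1))\,\omega+\frac{L^2}9\,\Theta(\tilde v_k).$$

It remains to check admissibility. Take $\nu_k=2L^2/k^2$. We have $u_k\ge L^2\tilde v_k$ and $v_k\ge k^{-2}\log|z-g_k|^2$. Hence on $V$
$$e^{-u_k/\nu_k}\le e^{Ck}\,|z_1-P(w)^k|^{-1}.$$
Integrating first in $z_1$ gives $\int_Xe^{-u_k/\nu_k}\omega^n\le Ce^{Ck}\le e^{A/\sqrt{\nu_k}}$ for a suitable $A$.

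Finally, the function $|z-g_k|^2+4^{-k^2}$ is at least $4^{-k^2}$, and its first and second derivatives are at most $C^k$. Also $Q_k\ge4^{-k}$, and the second derivatives of $\widetilde\max$ are $O(k)$. The chain rule gives $\omega_k\le C^k16^{k^2}\omega$. For large $k$ this is at most $e^{3k^2}\omega\le e^{(3L)^2/\nu_k}\omega$.

For several disjoint sets $V$ we add the potentials. The same $\nu_k$ works. ∎

### 4.3. Reproducing paths of $Y$

We write $\ell(c)$ for the length of a path $c$.

**Proposition 4.3.** *Assume that $Y$ satisfies $(\mathrm{LC}_1)$. There are $r_0>0$ and $C_1\ge1$, depending only on $n$ and $Y$, with the following property.*

*Let $(\omega,p)$ be a short pair, $F\subset X$ a finite set, and $\delta>0$. Let $\gamma_i$ be finitely many Lipschitz paths in $X$, from $x_i\in F$ to $x'_i\in F$. Let $c_i$ be rectifiable paths in $Y$ from $p(x_i)$ to $p(x_i')$, homotopic to $p\circ\gamma_i$ with fixed ends. Then $(\omega,p)$ has a deformation $(\omega',p')$ such that:*

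*(i) $p'=p$ on $F$, and $d_{\omega'}\le d_\omega+\delta$ on $F\times F$;*

*(ii) $p'(X)$ contains each $c_i$, and $d_{\omega'}(x_i,x_i')\le\ell(c_i)+\delta$.*

*Suppose that all the $\gamma_i$ and $c_i$ have length at most $r$, where $0<r\le r_0$. Then the homotopy assumption is automatic, $(\omega',p')$ can be taken to be a $C_1r$-deformation, and*

*(iii) $d_{\omega'}(x,F)\le\max\{d_\omega(x,F)+\delta,\ C_1r\}$ for all $x\in X$.*

We call the last situation the *short case*. The number of paths is not restricted.

*Proof.* Fix $\varepsilon>0$, much smaller than $\delta$ and, in the short case, than $r$.

**Step 0. Arcs and homotopies.** Parametrize $\gamma_i$ on $[0,1]$ with constant speed, and extend it by constants to $[-1,2]$. By smoothing, general position and real-analytic approximation, there are pairwise disjoint real-analytic embedded arcs $\alpha_i:[-1,2]\to X\setminus F$ that are uniformly $\varepsilon$-close to the $\gamma_i$. We can arrange that $\alpha_i$ has speed less than $\varepsilon$ outside $(0,1)$, and at most $2r$ in the short case.

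All the constructions below are performed simultaneously, in disjoint neighbourhoods of these arcs that avoid $F$. We drop the index $i$. Take coordinates $(w,z)$ as in Lemma 2.3(i), and write $\sigma=\mathrm{Re}\,w$ and $y=(\mathrm{Im}\,w,z)$.

Let $a_0(\sigma)=p(\alpha(\sigma))$, which is defined for $\sigma$ in a neighbourhood of $[-1,2]$. Let $a_1$ be equal to $a_0$ outside $[0,1]$. On $[0,1]$, let $a_1$ run at constant speed along a geodesic from $a_0(0)$ to the start of $c$, then along $c$, then along a geodesic to $a_0(1)$. This speed is at most $\ell(c)+2\varepsilon$.

By Lemma 2.2 there is a Lipschitz map $H(\sigma,s)$, $0\le s\le1$, with values in $Y$, such that
$$H(\cdot,0)=a_0,\qquad H(\cdot,1)=a_1,\qquad H(\sigma,s)=a_0(\sigma)\ \text{ for }\sigma\notin(0,1).$$
Let $\kappa$ be an upper bound for the Lipschitz constants of all the maps $H$ and for all the numbers $\ell(c)+3\varepsilon$. In the short case $(\mathrm{LC}_1)$ provides $H$ directly, with $\kappa=C(Y)r$.

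**Step 1. Lengthening the arc.** Choose $R>\max\{64\kappa^2,\sup|\alpha'|^2_\omega\}$. Apply Lemma 4.1 to $\Gamma=\alpha([-1,2])$ and $\tau=\sqrt R\,\mathrm{Im}\,w$. It gives
$$\omega^{(1)}=\omega+dd^c(\chi_k\tau^2)=\omega+R\chi_k\,\Theta(\sigma)+o(1).$$
Let $\Phi(\sigma,y)=(\sigma,(1-\chi_k)y)$, extended by the identity. By (4.1),
$$d\Phi(\xi)=(1-\chi_k)\xi+\chi_k\,d\sigma(\xi)\,\partial_\sigma+o(1)|\xi|_\omega .$$
By convexity of the squared norm,
$$|d\Phi(\xi)|^2_\omega\le(1+o(1))|\xi|_\omega^2+R\chi_k\,d\sigma(\xi)^2\le(1+o(1))|\xi|^2_{\omega^{(1)}} .$$
Set $p^{(1)}=p\circ\Phi$. For large $k$, $(\omega^{(1)},p^{(1)})$ is a short pair, and it is an $\varepsilon$-deformation of $(\omega,p)$ by Corollary 3.6. Fix such a $k$. On an open neighbourhood $\mathcal N$ of $\alpha([-1,2])$ we then have
$$p^{(1)}=a_0(\sigma),\qquad\omega^{(1)}\ge64\kappa^2\,\Theta(\sigma).$$

**Step 2. Moving the image of the arc.** Let $U$ be an open neighbourhood of the union of the arcs $\alpha([0,1])$. We take it within $d_\omega$-distance $2\varepsilon$ of the paths $\gamma$, and disjoint from $F$ and from the endpoints $\alpha(-1),\alpha(2)$. Let $W$ be given by Lemma 2.3(ii) for $\omega^{(1)}$, $U$ and $\varepsilon$.

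Choose $V=\Omega\times\{|z|<\rho\}$ inside $W\cap\mathcal N$, with $[-1,2]\times\{|z|<\rho\}\subset\mathcal N$. Apply Lemma 4.2 to $\omega^{(1)}$ with $L=12\kappa$. For a large index it gives a form $\omega^{(2)}$, a function $\lambda$ and a map $g$. Set
$$p^{(2)}=H(\sigma,\lambda)\ \text{ on }\mathcal N,\qquad p^{(2)}=p^{(1)}\ \text{ outside the support of }\lambda .$$
These formulas agree where both apply.

On $\mathcal N$ we have $\omega^{(2)}\ge16\kappa^2\Theta(\sigma)$ and $|d\lambda|_{\omega^{(2)}}\le1/(4\kappa)$. So $p^{(2)}$ is locally $\frac12$-Lipschitz there. Elsewhere it equals $p^{(1)}$, and $\omega^{(2)}\ge(1-o(1))\omega^{(1)}$. Thus $(\omega^{(2)},p^{(2)})$ is a short pair.

The maps $H(\sigma,s\lambda)$ give a homotopy from $p^{(1)}$ to $p^{(2)}$, and $\mathrm{dist}(p^{(1)},p^{(2)})\le\kappa$. By Corollary 3.6, $(\omega^{(2)},p^{(2)})$ is an $r'$-deformation of $(\omega^{(1)},p^{(1)})$, with
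$$r'=30\sqrt n\,L+4\max\{\kappa,L^2\}+\varepsilon .$$
In the short case $r'\le C(n,Y)r$, provided $r_0$ is small. Since $\omega^{(2)}=\omega^{(1)}$ outside $W$, we also have
$$d_{\omega^{(2)}}\le d_{\omega^{(1)}}+\varepsilon\quad\text{on }(X\setminus U)^2.\tag{4.2}$$

Extend $g$ to a smooth map $[-1,2]\to\{|z|<\rho\}$ that vanishes at $-1$ and $2$. Consider the arc
$$\beta(\sigma)=(w,z)=(\sigma,g(\sigma)),\qquad-1\le\sigma\le2,$$
which has the same endpoints as $\alpha$. **In a neighbourhood of $\beta$ we have $p^{(2)}=a_1(\sigma)$.** Indeed $\lambda=1$ near $\beta([0,1])$, and $H(\sigma,\cdot)$ is constant equal to $a_1(\sigma)$ for $\sigma\notin[0,1]$.

**Step 3. Shortening the new arc.** Choose a smooth function $m(\sigma)\le\kappa$ that exceeds the speed of $a_1$ by at least $\varepsilon$, with $\int_{-1}^2m\le\ell(c)+8\varepsilon$. Near $\beta$ the form
$$h=\omega^{(2)}-m(\sigma)^2\,\Theta(\sigma)$$
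is positive. Let $\langle\cdot,\cdot\rangle_h$ be its Riemannian inner product, and let $e=\beta'/|\beta'|_h$.

For a small $\theta>0$, choose a smooth function $\tau$ vanishing on $\beta$, with $d\tau=\sqrt{1-\theta}\,\langle Je,\cdot\rangle_h$ along $\beta$. This is possible because that covector annihilates $\beta'$. Along $\beta$ we then have $h-\Theta(\tau)\ge\theta h$, with equality on the vector $\beta'$.

Apply Lemma 4.1 to $\Gamma=\beta([-1,2])$, and set
$$\omega'=\omega^{(2)}-dd^c(\chi_k\tau^2),\qquad p'=p^{(2)} .$$
For large $k$, on the support of $\chi_k$ we have $\omega'\ge m^2\Theta(\sigma)$ and $p'=a_1(\sigma)$. The local Lipschitz constant of $p'$ there is at most $1-\varepsilon/\kappa$. Elsewhere nothing has changed. So $(\omega',p')$ is a short pair, and it is an $\varepsilon$-deformation of $(\omega^{(2)},p^{(2)})$ by Corollary 3.6.

Along $\beta$ we have $|\beta'|^2_{\omega'}=m^2+\theta|\beta'|^2_h$. If $\theta$ was chosen small enough, the $\omega'$-length of $\beta$ is therefore at most $\ell(c)+9\varepsilon$.

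**Conclusion.** Steps 1 and 3 are $\varepsilon$-deformations. With (4.2) this gives
$$d_{\omega'}\le d_\omega+3\varepsilon\quad\text{on }(X\setminus U)^2 .\tag{4.3}$$
The map $p$ was not changed on $F$, so (i) holds.

The path $p'\circ\beta=a_1$ contains $c$. By (4.3), the endpoints of $\beta$ are within $d_{\omega'}$-distance $4\varepsilon$ of $x_i$ and $x_i'$. This proves (ii).

In the short case the composition of the three steps is a $C(n,Y)r$-deformation. For $x\notin U$, (iii) follows from (4.3). For $x\in U$ we have $d_\omega(x,F)\le2r$, hence $d_{\omega'}(x,F)\le2r+C(n,Y)r$. ∎

## 5. Gromov-Hausdorff convergence of the flow

### 5.1. Reducing the error

We define the *error* of a short pair by
$$E(\omega,p)=\max\Big\{\max_{X\times X}(d_\omega-d_p),\ \max_{y\in Y}d_Y(y,p(X))\Big\}.$$
The Gromov-Hausdorff distance between $(X,d_\omega)$ and $Y$ is at most $2E(\omega,p)$. An $r$-deformation increases the error by at most $3r$.

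**Proposition 5.1.** *Assume that $Y$ satisfies $(\mathrm{LC}_1)$, and let $(\omega,p)$ be a short pair.*

*(a) If $p$ is surjective on fundamental groups, then $(\omega,p)$ has deformations with arbitrarily small error.*

*(b) There are $\varepsilon_0,C_2>0$, depending only on $n$ and $Y$, such that if $E(\omega,p)\le\varepsilon\le\varepsilon_0$, then $(\omega,p)$ has a $C_2\varepsilon$-deformation with error at most $\varepsilon/2$.*

*Proof.* We treat both cases together. Let $\varepsilon$ be small and put $r=\varepsilon/(110C_1)$. We keep the name $(\omega,p)$ for the successive deformations. Constants $C$ depend only on $n$ and $Y$.

Choose a finite $r$-dense set $N\subset Y$. We take it so fine that any $y,y'\in N$ are joined by a chain in $N$ with steps of length at most $r$ and total length at most $d_Y(y,y')+r$. This is possible because $Y$ is compact and geodesic.

**Step 1. Reaching the points of $N$.** For $y\in N$, choose $x_y\in X$ with $p(x_y)$ as close as possible to $y$. Apply Proposition 4.3 to the constant paths at the points $x_y$, and to the paths that go from $p(x_y)$ to $y$ along a geodesic and come back the same way.

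Afterwards $N\subset p(X)$. Choose $s(y)\in p^{-1}(y)$ for each $y\in N$, and let $F_0=s(N)$. In case (b) the paths have length at most $2\varepsilon$. So this step is a $C\varepsilon$-deformation, and the error is still at most $C\varepsilon$.

**Step 2. Correcting distances on $F_0$.** For each pair $y,y'\in N$ with $d_Y(y,y')\le r$, let $c$ be a geodesic from $y$ to $y'$. We choose a path $\gamma$ from $s(y)$ to $s(y')$ with $p\circ\gamma$ homotopic to $c$.

In case (a) such a path exists, because $p$ is still surjective on fundamental groups. In case (b) we take a minimizing geodesic. Its length is at most $C\varepsilon$, so we are in the short case.

Apply Proposition 4.3 to all these paths, with $F=F_0$ and $\delta$ very small. Summing along chains, we get
$$d_\omega(s(y),s(y'))\le d_Y(y,y')+2r\qquad(y,y'\in N).\tag{5.1}$$
In case (b) this step is again a $C\varepsilon$-deformation. The error is at most $C\varepsilon$, so every point of $X$ is within distance $C\varepsilon$ of $F_0$.

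**Step 3. Bringing every point close to $F_0$.** Let $K\geq1$ be the least integer with $Kr\ge\max_Xd_\omega(\cdot,F_0)$. In case (b) we have $K\le C$.

Take a finite $r$-dense subset of $(X,d_\omega)$. Join each of its points to $F_0$ by a minimizing geodesic, and cut the geodesic into $K$ equal pieces. The division points form finite sets $F_1,\dots,F_K$. Each point of $F_{j+1}$ is within distance $r$ of a point of $F_j$, and $F=F_0\cup\dots\cup F_K$ is $r$-dense.

For $x\in F$, let $\hat x=s(y)$, where $y\in N$ is nearest to $p(x)$. Then $d_p(x,\hat x)\le r$, and $\hat x=x$ for $x\in F_0$.

We now apply Proposition 4.3 $K$ times, always with this set $F$ and with $\delta=r/K$. During this process $p|_F$ does not change, and distances between points of $F$ increase by at most $r$ in total. We arrange that, from the $j$-th application on,
$$d_\omega(x,\hat x)\le2r\qquad(x\in F_j).\tag{5.2}$$

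This holds for $j=0$. Assume that it holds for $j$. Let $x\in F_{j+1}$, and let $x'\in F_j$ be a point that was within distance $r$ of $x$ at the beginning of Step 3. Then $d_p(x,x')\le r$, so $d_p(\hat x,\hat x')\le3r$. By (5.1) and (5.2), in the current metric,
$$d_\omega(x,\hat x)\le d_\omega(x,x')+d_\omega(x',\hat x')+d_\omega(\hat x',\hat x)\le2r+2r+6r=10r .$$
Apply the short case of Proposition 4.3, simultaneously for all $x\in F_{j+1}$, to minimizing geodesics from $x$ to $\hat x$ in $X$ and from $p(x)$ to $p(\hat x)$ in $Y$. This is a $10C_1r$-deformation. It gives $d_\omega(x,\hat x)\le r+\delta$, and the later applications keep this distance at most $2r$. So (5.2) holds for $j+1$.

By Proposition 4.3(iii), at the end every point of $X$ is within distance $10C_1r+r$ of $F$. By (5.2) it is within distance $13C_1r$ of $F_0$. On $F_0\times F_0$ we have $d_\omega\le d_p+3r$, by (5.1). Since $p$ is $1$-Lipschitz,
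$$d_\omega\le d_p+3r+4\cdot13C_1r\le d_p+55C_1r\quad\text{on }X\times X .$$
Also $p(X)$ contains $N$. So the final error is at most $55C_1r=\varepsilon/2$.

In case (b) we have composed $K+2\le C$ deformations, each with parameter at most $C\varepsilon$. ∎

### 5.2. Proofs of the main results

*Proof of Theorem B.* Apply Proposition 5.1(a) to $(\omega_X,p)$, and then apply Proposition 5.1(b) repeatedly. We obtain short pairs $(\omega^j,p_j)$, $j\ge0$, with $E(\omega^j,p_j)\le2^{-j}\varepsilon_0$. Each $(\omega^{j+1},p_{j+1})$ is a $2^{-j}C_2\varepsilon_0$-deformation of $(\omega^j,p_j)$.

Hence $\omega^j=\omega_X+dd^c\varphi^j$, where the $\varphi^j$ converge uniformly to a continuous $\omega_X$-psh function $\varphi$. The maps $p_j$ converge uniformly to a continuous map $q$. It is surjective because the errors tend to zero.

Let $\omega_t$ be the flow starting from $T=\omega_X+dd^c\varphi$. By Theorem 2.1, $\omega^j(t)\to\omega_t$ smoothly for $t>0$. Summing the inequalities of Definition 3.5 from the index $j$ on, we get for all $t\in(0,t_*]$
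$$d_{\omega_t}\le d_{\omega^j(t)}+C2^{-j},\qquad d_q-d_{\omega_t}\le D_{\omega^j,p_j}(t)+C2^{-j}.$$
Fix $j$ and let $t\to0$. Then $D_{\omega^j,p_j}(t)\to0$, and $d_{\omega^j(t)}$ converges uniformly to $d_{\omega^j}$, which is at most $d_q+C2^{-j}$. Therefore
$$\limsup_{t\to0}\|d_{\omega_t}-d_q\|_\infty\le C2^{-j}$$
for every $j$, which proves the convergence.

For the last assertion, fix a distance defining the topology of $C^\infty_{\rm loc}(X\times(0,T_{\max}))$. By Remark 3.7, the successive changes of the flow can be given an arbitrarily small sum. ∎

*Proof of Theorem A.* The implication (i)⇒(ii) is clear.

Assume (ii). For small $\varepsilon$ there are a Riemannian metric $g$ on $X$ and a map $f:X\to Y$ with $\varepsilon$-dense image and $|d_f-d_g|\le\varepsilon$. Lemma 2.2(iii) gives a continuous map $p$ with $\mathrm{dist}(p,f)\le C\varepsilon$.

Let $c$ be a loop in $Y$ based at $p(x_0)$. Cut it into pieces of diameter at most $\varepsilon$. Lift the division points through $f$ up to an error $\varepsilon$, using $x_0$ for the base point, and join consecutive lifts by $g$-geodesics. This gives a loop $\gamma$ such that $p\circ\gamma$ is $C\varepsilon$-close to $c$. By Lemma 2.2(i) the two loops are homotopic, and (iii) follows.

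Assume (iii). By Lemma 2.2(i) and (iii), we may take the map to be Lipschitz. For a large multiple of any Kähler form, its Lipschitz constant is less than $1$. Theorem B then gives (i). ∎

*Proof of Corollary C.* For (ii), apply Theorem B to a constant map, which is short for every Kähler form.

For (i), let $g$ be large. By Lemma 2.2(i), there is a Lipschitz map from a bouquet of $g$ circles to $Y$ that is surjective on fundamental groups. A surface $\Sigma$ of genus $g$ bounds a handlebody, so it has a Lipschitz map to this bouquet with the same property. Compose these maps with the projection $\Sigma\times\mathbb P^1\to\Sigma$, and apply Theorem B to a large Kähler form. ∎

*Proof of Corollary D.* A Riemannian metric on $X$ is a limit of piecewise Euclidean ones. So every time slice belongs to $\mathcal S$, and so does every cluster point.

Choose simply connected polyhedra $Y_j$ such that every tail of the sequence $(Y_j)$ is dense in $\mathcal S$. Let $\omega^0$ be a Kähler form in the given class. Given $\omega^{j-1}$, apply Proposition 5.1(a) to a constant map $X\to Y_j$. We get a cohomologous form $\omega^j$ and a time $0<t_j<1/j$ such that $(X,\omega^j(t_j))$ is within Gromov-Hausdorff distance $1/j$ of $Y_j$.

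By Remark 3.7, each flow can be taken arbitrarily close to the previous one. We choose them so close that they converge in $C^\infty_{\rm loc}$ to a family of Kähler forms $\omega_t$, with $(X,\omega_{t_j})$ within distance $2/j$ of $Y_j$ for every $j$. This family solves (1.1), and every element of $\mathcal S$ is one of its cluster points. ∎

### 5.3. A sub-Riemannian obstruction

Let $Y$ be the sphere $S^3\subset\mathbb C^2$ with the Carnot-Carathéodory distance of its standard contact form $\vartheta$. It is a geodesic space homeomorphic to $S^3$. It belongs to $\mathcal S$, being a limit of Berger spheres. The next proof uses the known rank restriction on Sobolev maps into contact manifolds (see [BHW14]).

**Proposition 5.2.** *Let $X$ be simply connected. There is no Kähler-Ricci flow on $X$ whose distances converge uniformly, as $t\to0$, to $d_q$ for a continuous surjection $q:X\to Y$.*

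*Proof.* Suppose there is one, and fix a Kähler form $\omega$. The classes $\{\omega_t\}$ are bounded as $t\to0$. So along a sequence $t_k\to0$ the measures $\omega_{t_k}\wedge\omega^{n-1}$ converge weakly to a finite measure. Let $G\in L^1$ be the density of its absolutely continuous part.

Let $f$ be a $1$-Lipschitz function on $Y$. Then $f\circ q$ is the uniform limit of the functions
$$x\mapsto\min_{x'}\big(f(q(x'))+d_{\omega_{t_k}}(x,x')\big),$$
which are $1$-Lipschitz for $\omega_{t_k}$. By lower semicontinuity, $f\circ q\in W^{1,2}$ and $|d(f\circ q)|_\omega^2\le CG$, with $C$ independent of $f$.

Apply this to the distance functions from a countable dense subset of $Y$. We find that $q$ is absolutely continuous, as a map to $Y$, on almost every coordinate segment. It is therefore horizontal on those segments. Thus $q\in W^{1,2}(X,\mathbb C^2)$ and $q^*\vartheta=0$.

Pull-back of $1$-forms by bounded $W^{1,2}$ maps commutes with $d$, so $q^*d\vartheta=0$. Since $d\vartheta$ is nondegenerate on $\ker\vartheta$, the rank of $dq$ is at most $1$ almost everywhere. Hence $q^*\eta$ is closed for every smooth $1$-form $\eta$ on $S^3$. It is exact because $X$ is simply connected.

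Choose $\eta$ equal to $d\arg z_1$ on $\{|z_1|>1/2\}$, and write $q^*\eta=dh$. On the open set $O=\{|z_1\circ q|>1/2\}$, the function $h$ differs locally from a branch of $\arg(z_1\circ q)$ by a constant. So $z_1\circ q$ has winding number zero along every loop in $O$.

Now lift closely spaced points of the circle $\{|z_1|=1\}$ through $q$, and join consecutive lifts by $\omega_{t_k}$-geodesics, with $k$ large. The image under $q$ of this loop is uniformly close to the circle. So the loop lies in $O$ and has winding number one, a contradiction. ∎

## References

[BBI01] D. Burago, Y. Burago, S. Ivanov, *A course in metric geometry*, Amer. Math. Soc., 2001.

[BHW14] Z. Balogh, P. Hajłasz, K. Wildrick, Weak contact equations for mappings into Heisenberg groups, *Indiana Univ. Math. J.* 63 (2014).

[CHL26] L. Chen, M. Hallgren, L. Lavoyer, Expanding soliton models for Kähler-Ricci flow near conical singularities, arXiv:2604.04223.

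[DGGZ25] A. Deruelle, V. Guedj, H. Guenancia, A. Zeriahi, Kähler-Ricci flows coming out of metric spaces, arXiv:2511.13473.

[Edl04] T. Edlund, Complete pluripolar curves and graphs, *Ann. Polon. Math.* 84 (2004).

[FLS26] L. Flower, M.-C. Lee, F. Schulze, Uniqueness of Ricci flows from singular initial data, arXiv:2611.06814.

[FMY23] T. Fujioka, A. Mitsuishi, T. Yamaguchi, Lipschitz homotopy convergence of Alexandrov spaces II, arXiv:2304.12515.

[FO95] S. Ferry, B. Okun, Approximating topological metrics by Riemannian metrics, *Proc. Amer. Math. Soc.* 123 (1995), 1865–1872.

[FR26] M. Flaim, A. Royo Abrego, Ricci flow from Reshetnyak surfaces, arXiv:2612.02291.

[GGZ25] V. Guedj, H. Guenancia, A. Zeriahi, Diameter of Kähler currents, *J. Reine Angew. Math.* (2025), arXiv:2310.20482.

[GSS26] B. Guo, J. Song, J. Sturm, Geometric stability for complex Monge-Ampère equations, arXiv:2609.28978.

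[GZ17] V. Guedj, A. Zeriahi, Regularizing properties of the twisted Kähler-Ricci flow, *J. Reine Angew. Math.* 729 (2017), 275–304.

[Li21] Y. Li, On collapsing Calabi-Yau fibrations, *J. Differential Geom.* 117 (2021), 451–483.

[LNN23] M.-C. Lee, A. Naber, R. Neumayer, $d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds, *Geom. Topol.* 27 (2023).

[LS05] U. Lang, T. Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, *Int. Math. Res. Not.* (2005).

[MT10] R. McCann, P. Topping, Ricci flow, entropy and optimal transportation, *Amer. J. Math.* 132 (2010).

[Rich18] T. Richard, Canonical smoothing of compact Aleksandrov surfaces via Ricci flow, *Ann. Sci. Éc. Norm. Supér.* 51 (2018), 263–279.

[Sim12] M. Simon, Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below, *J. Reine Angew. Math.* 662 (2012), 59–94.

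[Siu76] Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood, *Invent. Math.* 38 (1976), 89–100.

[SoT17] J. Song, G. Tian, The Kähler-Ricci flow through singularities, *Invent. Math.* 207 (2017), 519–595.

[ST21] M. Simon, P. Topping, Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces, *Geom. Topol.* 25 (2021), 913–948.

[Sta83] J. Stallings, Topology of finite graphs, *Invent. Math.* 71 (1983), 551–565.

[Ste70] E. Stein, *Singular integrals and differentiability properties of functions*, Princeton Univ. Press, 1970.

[SW13] J. Song, B. Weinkove, An introduction to the Kähler-Ricci flow, in *Lecture Notes in Math.* 2086, Springer, 2013.

[Top21] P. Topping, Loss of initial data under limits of Ricci flows, in *Minimal surfaces: integrable systems and visualisation*, Springer, 2021, 257–261.

[TY21] P. Topping, H. Yin, Smoothing a measure on a Riemann surface using Ricci flow, arXiv:2107.14686.

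[TZ06] G. Tian, Z. Zhang, On the Kähler-Ricci flow on projective manifolds of general type, *Chinese Ann. Math. Ser. B* 27 (2006), 179–192.
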